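\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\D{\mathcal D}
\def\e{\epsilon}
\def\dd{\partial}
\def\co{\colon\thinspace}
\DeclareMathOperator{\Ax}{Ax}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\begin{document}

\title{Heegaard splittings of large distance are primitive stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the Hempel distance of a genus $g$ Heegaard splitting exceeds a constant depending only on $g$, then each of its handlebodies gives a primitive stable representation of the free group $F_g$ onto a cocompact lattice in $PSL(2,\CC)$. This removes the hypothesis of bounded subsurface distances from a theorem of Kim, Lecuire and Ohshika.
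\end{abstract}

\maketitle

\section{Introduction}

Each side of a genus $g$ Heegaard splitting of a closed orientable hyperbolic $3$-manifold $M$ gives a representation of the free group $F=F_g$ onto the lattice $\pi_1M\subset PSL(2,\CC)$. In this paper we show that a topological condition on the splitting, large distance in the sense of Hempel~\cite{Hem}, implies a dynamical condition on the representations, primitive stability in the sense of Minsky~\cite{Min}. We first recall the two conditions. The genus $g\geq 2$ is fixed throughout.

\subsection{Primitive stability}

An element of $F$ is \emph{primitive} if it belongs to a free basis, and \emph{separable} if it lies in a proper free factor. After choosing a basis of $F$ and a point of $\HH^3$, a representation $\rho\co F\to PSL(2,\CC)$ determines an equivariant map from the Cayley tree to $\HH^3$ which sends edges to geodesic segments. The \emph{broken geodesic} of $w\neq1$ is the image of its axis in the tree.

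\begin{definition}
The representation $\rho$ is \emph{primitive stable} if the broken geodesics of all primitive elements are quasigeodesics with common constants.
\end{definition}

The definition makes sense for an action on any Gromov hyperbolic space. It does not depend on the choices and is preserved by equivariant quasi-isometries. Minsky proved that the primitive stable characters form an open set on which $Out(F)$ acts properly discontinuously, and that a primitive stable representation restricts to a Schottky representation on every proper free factor.

\subsection{Hempel distance}

Let $M=H^-\cup_\Sigma H^+$ be a Heegaard splitting of genus $g$. By a \emph{curve} we mean an essential simple closed curve on $\Sigma$, and distances between curves are measured in the curve graph. Let $\D^\pm$ be the set of curves which bound discs in $H^\pm$, and put $\D=\D^-\cup\D^+$. The \emph{distance} of the splitting is the distance from $\D^-$ to $\D^+$. If it is at least $3$, then $M$ is hyperbolic, by~\cite{Hem} and geometrization. The inclusions of the handlebodies then give representations
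$$\rho^\pm\co F\cong\pi_1H^\pm\longrightarrow\pi_1M\subset PSL(2,\CC).$$

We shall use two properties of curves far from $\D$.

\begin{proposition}\label{far}
Let $\gamma$ be a curve on $\Sigma$.
\begin{enumerate}
\item {\rm(\cite{Sta})} If $\gamma$ has distance at least $2$ from $\D^\pm$, then it is not separable in $\pi_1H^\pm$.
\item {\rm(\cite[Sections 1 and 2]{FSV})} If $\gamma$ has distance at least $3$ from $\D$, then $M\setminus\gamma$ has a complete hyperbolic metric of finite volume. In particular it is irreducible and atoroidal.
\end{enumerate}
\end{proposition}

\subsection{The main result}

\begin{introthm}\label{main}
For each $g\geq2$ there is $D_g$ such that, for every genus $g$ Heegaard splitting of distance at least $D_g$, both $\rho^-$ and $\rho^+$ are primitive stable.
\end{introthm}

Minsky and Moriah~\cite{MM} constructed primitive stable representations onto cocompact lattices by Dehn filling knots which lie on Heegaard surfaces. Their argument uses openness, so how long the filling must be depends on the knot. They asked whether there are lattices with no primitive stable presentation. Kim, Lecuire and Ohshika~\cite{KLO} proved the conclusion of Theorem~\ref{main} for splittings of high distance whose subsurface distances are bounded. This is a condition of bounded geometry. In Theorem~\ref{main} the subsurface distances are arbitrary, and $M$ may have any number of arbitrarily short geodesics. Our constant $D_g$ is not explicit.

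Maher~\cite{Mah} showed that the distance of a random Heegaard splitting tends to infinity. It follows that, if the gluing map is given by a simple random walk on the mapping class group, then $\rho^\pm$ are primitive stable with probability tending to one.

The plan of the paper is as follows. In Section~\ref{heights} we introduce height functions on negatively curved $3$-manifolds. We show that if a subgroup has a basis in a bounded range of heights, then all of its axes stay near that range. The proof uses the shrinkwrapping of Calegari and Gabai~\cite{CG} and Soma~\cite{Soma}, together with a computation of linking numbers.

This applies to the proper free factors of $F$, but not to $F$ itself. In Section~\ref{descent} we control all primitive axes by shortening a carrier graph while keeping its vertices near a given axis. Carrier graphs relative to convex hulls are used in~\cite{KW,BS}. In rank two, Series~\cite{Ser} controls primitive axes along a descending sequence of generating pairs.

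In Section~\ref{dichotomy} we show that in large distance either a curve far from $\D$ is a very short geodesic, or $M$ contains a long product region. Hamenst\"adt and J\"ackel~\cite{HJ} use a similar alternative, phrased in terms of subsurface projections. Ours comes from a sweepout of bounded area, a tool used for instance in~\cite{BCW}. In Section~\ref{proof} we build a height function in each case and prove Theorem~\ref{main}.

\section{Height functions}\label{heights}

In this section and the next, $N$ is a complete orientable Riemannian $3$-manifold whose curvature is bounded below and is at most $-1/4$. No constant will depend on the lower bound. Let $X$ be the universal cover. For $b\in\pi_1N$ put $\ell(b)=\inf_x d(x,bx)$.

The \emph{hull} of a non-empty subset of $X$ is the closure of the union of the geodesic segments with both ends in it. Given a hull $C$ and $y,y'\in X$, let $r_y$ be a shortest geodesic from $C$ to $y$, parametrised by distance from $C$, and put $h(y,y')=d(C,[y,y'])$. By the thin triangles property there is a universal $c\geq1$ for which the following standard facts hold.

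\begin{itemize}
\item[(T1)] Each side of a geodesic polygon with at most six sides, possibly with ideal vertices, lies within $c$ of the union of the others.
\item[(T2)] Segments with ends in $C$ lie within $c$ of $C$. For $q\in C$ we have $d(y,q)\geq d(y,C)+d(r_y(0),q)-c$.
\item[(T3)] If $t\geq h(y,y')$, then $r_y(t)$ is within $c$ of $[y,y']$. If $h(y,y')\geq c$, then $d(r_y(t),r_{y'}(t))\leq c$ for all $t\leq h(y,y')$.
\item[(T4)] A loxodromic $b$ moves the midpoint of $[x,bx]$ by at most $\ell(b)+c$. If $\ell(b)\geq c$, then every point of $\Ax b$ has a $\langle b\rangle$-translate within $c$ of $[x,bx]$.
\end{itemize}

For loxodromic $b$, let $Y(b)$ be the set of points which $b$ moves by at most $\max\{\ell(b),2c\}$. It is convex and contains $\Ax b$.

Now let $B\subset\pi_1N$ be a non-trivial free group of rank at most $g$ whose non-trivial elements are all loxodromic. Put $N_B=X/B$, and let $C(B)$ be the hull of the union of the sets $Y(b)$ for $1\neq b\in B$. We use the same letter for a function on $N$ and for its lifts.

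\begin{definition}\label{heightdef}
A smooth function $u\co N\to\RR$ is a \emph{height function for $B$} if:
\begin{itemize}
\item[(H1)] $|\nabla u|\leq 1/(200gc)$;
\item[(H2)] if $1\neq b\in B$ and $\ell(b)\leq2c$, then $u(Y(b))$ has diameter at most $3$;
\item[(H3)] for each $j\in\ZZ$ there is a properly embedded, possibly empty, surface $E_j\subset u^{-1}(j)$ which meets every path from $\{u<j\}$ to $\{u>j\}$, and whose preimage in $N_B$ has no compact component.
\end{itemize}
A free subgroup of $\pi_1N$ is \emph{based in} an interval $J$ if it has a basis $b_1,\ldots,b_k$ such that, for some $x\in X$, all the sets $u([x,b_ix])$ lie in $J$.
\end{definition}

\begin{lemma}\label{oneaxis}
Let $u$ be a height function for $B$, let $1\neq b\in B$ and let $x\in X$. Then $[x,bx]$ comes within $c$ of $Y(b)$, and $u(\Ax b)$ lies within $3$ of $u([x,bx])$.
\end{lemma}
\begin{proof}
If $\ell(b)\geq c$, use (T4) and (H1). Otherwise the midpoint of $[x,bx]$ lies in $Y(b)$ by (T4), and (H2) applies.
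\end{proof}

The next lemma is a weak form of shrinkwrapping, in which we keep only the area bound.

\begin{lemma}\label{wrap}
Let $\Delta$ be a finite union of disjoint simple closed geodesics in a complete $3$-manifold $N_0$ of curvature at most $-1/5$. Every map from a closed orientable surface of genus $k\geq1$ to $N_0\setminus\Delta$ is homotopic in $N_0\setminus\Delta$ to a smooth map of area less than $20\pi k$.
\end{lemma}
\begin{proof}
By a theorem of Allcock~\cite{All1,All2}, the universal cover $X_0$ of $N_0\setminus\Delta$ is contractible and its metric completion $\overline X_0$ is $CAT(-1/5)$. (For constant curvature see also~\cite{Soma}.) Triangulate the surface with one vertex and $4k-2$ triangles. Map its universal cover equivariantly to $\overline X_0$, sending edges to geodesics. By Reshetnyak's majorization theorem each triangle can be filled by a Lipschitz disc of area at most $5\pi$.

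Fix a small $\eta>0$. The components of the preimage in $X_0$ of the $\eta$-tubes about $\Delta$ are contractible. We can therefore change the map equivariantly, only over these tubes, so that its image lies in $X_0$. It then descends to a map to $N_0\setminus\Delta$ in the required homotopy class, which we smooth. Finally, compose with a radial diffeomorphism of the $\sqrt\eta$-tubes which squeezes the $\eta$-tubes very close to $\Delta$. This makes the area in the $\eta$-tubes as small as we wish, and multiplies the remaining area by at most $1+o(1)$ as $\eta\to0$.
\end{proof}

\begin{proposition}\label{hull}
If $u$ is a height function for $B$ and $B$ is based in $J$, then $u(C(B))$ lies within $C_1=25g+20$ of $J$.
\end{proposition}

The idea is that an axis which travels far from $J$ must be encircled somewhere by a thin tube of a wrapping surface. The meridian of this tube defines a cohomology class which the generators of $B$ cannot detect.

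\begin{proof}
It is enough to show that $u(\Ax\gamma)$ lies within $25g+12$ of $J$ for all $1\neq\gamma\in B$. Indeed a segment from $Y(b)$ to $Y(b')$ lies within $c$ of the union of these two sets and a geodesic joining endpoints of their axes. This geodesic is a limit of axes of elements of $B$, and (H2) controls the sets $Y(b)$.

Let $b_1,\ldots,b_k$ be the basis in Definition~\ref{heightdef}, and call the elements $b_i$ and $b_1b_i$ \emph{test elements}. By (T1) and Lemma~\ref{oneaxis}, the values of $u$ on their axes are within $4$ of $J$. Put $a=\max J$ and suppose that $u$ exceeds $a+25g+12$ somewhere on an axis; the case of small values is symmetric. Approximating a geodesic which joins an end of this axis to an end of $\Ax b_1$, we find $\gamma\in B$ such that
$$u(\Ax\gamma)\supset[a+5,\,a+25g+11].$$

\emph{Wrapping.} Let $\Delta\subset N_B$ be the union of the closed geodesics of $\gamma$ and of the test elements. After an arbitrarily $C^2$-small, compactly supported change of metric we may assume that $\Delta$ is a disjoint union of simple closed geodesics, as in~\cite{Can}. To do this, replace a strand near each crossing by a nearby geodesic segment, and straighten the joins by a small conformal change. The estimates below leave room for this perturbation.

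By the tameness theorem in pinched negative curvature~\cite{Agol,Bow}, $N_B$ is an open handlebody of genus $k$. Choose a compact handlebody $W\subset N_B$ with product complement which contains $\Delta$ in its interior. By Lemma~\ref{wrap}, the inclusion of $\dd W$ is homotopic in $N_B\setminus\Delta$ to a smooth map $f$ of area less than $20\pi g$.

\emph{Choosing a level.} By (H1) and the coarea formula, for each $j\in\ZZ$ there is a regular value $t_j\in(j+\frac13,j+\frac23)$ of $u\circ f$ whose level set $z_j\subset\dd W$ has image of length less than $1$. Call $j$ \emph{good} if every component of $(u\circ f)^{-1}[t_{j-1},t_j]$ has trivial image in $\pi_1N_B$.

All but at most $25g$ integers are good. To see this, consider the components of the $z_j$ whose images are essential in $N_B$. They are disjoint essential curves on $\dd W$, so they fall into at most $3g$ parallel classes. By (H2) each class involves at most four values of $j$. Discarding the integers $j$ for which $z_{j-1}$ or $z_j$ has such a component removes at most $24g$ integers. For the remaining $j$, a component with non-trivial image must have positive genus, and there are at most $g$ of these.

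We may therefore fix a good $j$ with $a+7<j<a+25g+10$. Let $q\in N_B$ be a point over $E_j$ on the closed geodesic of $\gamma$.

\emph{A linking curve.} Let $Q_1,Q_2,\ldots$ be the components of $(u\circ f)^{-1}[t_{j-1},t_j]$. Each $f|Q_i$ lifts to $X$. Cone off its boundary curves by \emph{caps} of diameter at most $1$, to obtain a $2$-cycle $\widehat Q_i$.

A compact $2$-cycle in $N_B$ bounds, so it has a winding number which is locally constant off the cycle and vanishes outside a compact set. The difference between $f$ and the sum of the projections of the $\widehat Q_i$ is a cycle disjoint from the preimage of $E_j$. By (H3) its winding number at $q$ is zero. The winding number of $f$ at $q$ is one, since the homotopy from $\dd W$ avoids $\Delta$. Hence some $\widehat Q_i$ has non-zero winding number at some lift $\tilde q$ of $q$. After conjugating $\gamma$ we may assume that $\tilde q\in\Ax\gamma$.

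A ray of $\Ax\gamma$ starting at $\tilde q$ then has non-zero intersection number with $\widehat Q_i$. Since $f$ avoids $\Delta$, the ray has non-zero intersection number with one of the caps. By (H1) this cap is at distance more than $1$ from $\tilde q$, so the opposite ray misses it. The cap also misses all $B$-translates of the axes of the test elements, by the choice of $j$.

Let $\widetilde W\subset X$ be the preimage of $W$, and let $z\subset\dd\widetilde W$ be the closed curve corresponding to the boundary of this cap. Linking numbers with lifts of $\Delta$ do not change during the homotopy. We conclude that $z$ has non-zero linking number with $\Ax\gamma$, and linking number zero with every translate of the axis of a test element.

\emph{The contradiction.} Let $\Omega$ be a compact $2$-chain in $\widetilde W$ with boundary $z$, and let $o$ be a generic interior point of $\widetilde W$. For $b\in B$ choose a path $p_b$ from $o$ to $bo$ in the interior of $\widetilde W$, and put
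$$\theta(b)=\sum_{v\in B}(p_b\cdot v\Omega)\,v\ \in\ \ZZ B.$$
This does not depend on the path, and $\theta(bb')=\theta(b)+b\theta(b')$. Thus $\xi\mapsto b\xi+\theta(b)$ defines an affine action of $B$ on $\ZZ B$.

An element $b\neq1$ has at most one fixed point. It has one exactly when $\theta(b)\in(1-b)\ZZ B$, that is, when the coefficients of $\theta(b)$ sum to zero on every coset $\langle b\rangle v$. If $b$ is $\gamma$ or a test element, this sum is the linking number of $\Ax b$ with $vz$. So each test element has a fixed point, while $\gamma$ has none.

Let $i>1$, and let $\xi_1,\xi_i,\xi$ be the fixed points of $b_1,b_i,b_1b_i$. The cocycle identity gives
$$(1-b_1)\,b_1^{-1}(\xi_1-\xi)+(1-b_i)(\xi_i-\xi)=0.$$
The augmentation ideal of $\ZZ B$ is a free right module on the elements $1-b_i$. Hence $\xi_i=\xi=\xi_1$. Thus $\xi_1$ is fixed by all of $B$, and in particular by $\gamma$, a contradiction.
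\end{proof}

\section{Bounds on primitive axes}\label{descent}

We now assume that $\pi_1N=F$. The result of this section is:

\begin{proposition}\label{confine}
Given $\lambda$ there is $C_2=C_2(g,\lambda)$ with the following property. Suppose that all non-trivial separable elements are loxodromic, that $u$ is a height function for every non-trivial proper free factor of $F$, and that some non-separable $b\in F$ has $\ell(b)\leq\lambda$. Then for each primitive $w$ there is an interval $J$ of length at most $C_2$ such that $F$ is based in $J$ and $u(\Ax w)\subset J$.
\end{proposition}

We start from a graph which contains the closed geodesic of $w$ and shorten it. There is no bound on the number of shortening moves, so we cannot afford an error at each one. We therefore minimise length subject to the vertices staying near $\Ax w$, and show that the constraint does not prevent any substantial shortening. The constants then deteriorate only when a short subgraph is replaced by its hull, which happens at most $2g$ times.

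Fix the primitive element $w$.

\begin{definition}
A \emph{frame} is a minimal simplicial $F$-tree $T$, not a point, with trivial edge stabilisers, together with an equivariant assignment of sets $C_v\subset X$ to its vertices. If the stabiliser $F_v$ is non-trivial, then $C_v=C(F_v)$. Otherwise $v$ has valence at least three and $C_v$ is a point.

It is a \emph{$K$-frame} if either $w$ fixes a vertex, or $d(C_v,\Ax w)\leq K$ for every vertex $v$ on the axis of $w$ in $T$.
\end{definition}

The vertex stabilisers are proper free factors, and there are at most $3g$ orbits of edges. The \emph{length} of an edge $e=vv'$ is $|e|=d(C_v,C_{v'})$. We choose equivariantly segments $\sigma_e$ from $C_v$ to $C_{v'}$ of length $|\sigma_e|\leq|e|+1$. The length of the frame is the sum of $|e|$ over the orbits of edges. A $K$-frame is \emph{tight} if its length is within $1$ of the infimum over all $K$-frames with the same non-trivial vertex stabilisers.

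Given $s>0$, a \emph{cluster} is a component of the forest consisting of all vertices and all edges of length at most $s$. Put $m=6g$ and $K_0=(m+3)c$.

\begin{lemma}\label{fold}
Given $K\geq K_0$, $s$ and $\lambda$, there is $L>s$ with the following property. Suppose that in a tight $K$-frame no edge has length in $(s,L)$, and that the stabiliser of each cluster fixes a vertex of that cluster. Then every $b\in F$ with $\ell(b)\leq\lambda$ fixes a vertex of $T$.
\end{lemma}
\begin{proof}
The constants $s_1,s_2,s_3$ below depend only on $s$ and $g$. Call an edge \emph{long} if its length is at least $L$.

Consider a cluster whose stabiliser $B$, possibly trivial, fixes the vertex $v_0$. Put $C=C_{v_0}$. The other vertices of the cluster have trivial stabilisers, and their points lie within $s_1=3g(s+1)$ of $C$. For each long edge $e$ leaving the cluster, call the midpoint $y_e$ of $\sigma_e$ a \emph{terminal}. We regard terminals as labelled by their edges, so that $B$ acts freely on them with at most $m$ orbits. Choose the geodesics $r_y$ from $C$ to the terminals equivariantly.

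\emph{Rebuilding the cluster.} Put $h_0=(m+2)c$. For $t\geq h_0$, a \emph{$t$-class} is a class of the equivalence relation on terminals generated by the relation $h(y,y')\geq t$.

No $t$-class contains two terminals of the same orbit. Otherwise a chain of at most $m$ steps would join some $y$ to $by$ with $1\neq b\in B$. By (T3), $b$ would move $r_y(t)$ by at most $mc$. The segment from $r_y(t)$ to $br_y(t)$ would then be at distance at least $2c$ from $C$. By (T3) again, $b$ would move $r_y(2c)$ by at most $c$, so $r_y(2c)\in Y(b)\subset C$, which is absurd. Consequently each $t$-class has at most $m$ members. If it has more than one, the corresponding points $r_y(t)$ lie within $mc$ of one another.

Form a tree whose vertices are $v_0$, the terminals, and the sets $A$ of at least two terminals which are $t$-classes for some $t\geq h_0$. Join each terminal or set to the smallest set strictly containing it, or to $v_0$ if there is none. Let $h(A)$ be the largest $t$ for which $A$ is a $t$-class, and place $A$ at the point $r_y(h(A))$ for some equivariantly chosen $y\in A$.

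Substitute this tree for the cluster and its adjacent half-edges, and do the same for all translates of the cluster. Then suppress vertices with trivial stabiliser and valence less than three. The result is a frame with the same non-trivial vertex stabilisers.

It is also a $K$-frame. Suppose that the axis in $T$ of a conjugate $w'$ of $w$ enters the cluster by $e$ and leaves it by $e'$, and write $y=y_e$, $y'=y_{e'}$. Then $\Ax w'$ passes within $K$ of the sets at both ends of $e$. If $L$ is large, (T1) and (T2) show that it passes within $c$ of $y$. The same holds for $y'$, so by convexity $[y,y']$ lies within $c$ of $\Ax w'$. Each set $A$ on the new path from $y$ to $y'$ contains $y$ or $y'$, and satisfies $h(A)\geq h(y,y')$. By (T3) its point is within $(m+1)c$ of $[y,y']$. If the path passes through $v_0$, then $d(C,[y,y'])<h_0$. So every vertex on the path has its set within $K_0\leq K$ of $\Ax w'$, as required.

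\emph{Comparing lengths.} Let $h_*$ be the largest of the numbers $h(A)$, or zero if there are none. Modulo $B$, the substituted tree has length at most
$$\sum_e d(y_e,C)-h_*+4m^2c,$$
where the sum is over orbits of terminals. The half-edges which it replaces have total length $\sum_e|\sigma_e|/2$. Moreover $d(y_e,C)\leq|\sigma_e|/2+s_1$ for each $e$. Since the original frame is tight, there is $s_2$ such that
\begin{equation}\label{nofold}
d(y_e,C)\geq|\sigma_e|/2-s_2\quad\mbox{and}\quad h(y_e,y_{e'})\leq s_2\quad\mbox{for all } e\neq e'.
\end{equation}
By the first inequality and (T2), the end of $\sigma_e$ at the cluster is a bounded distance from $r_{y_e}(0)$. By the second and (T3), $[y_e,y_{e'}]$ passes within a bounded distance of $r_{y_e}(0)$. Thus $[y_e,y_{e'}]$ passes within some $s_3$ of the cluster ends of both $\sigma_e$ and $\sigma_{e'}$. By~\eqref{nofold} its length is at least $L-4s_2$.

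This applies to every cluster. Suppose that $b$ fixes no vertex. Its axis in $T$ crosses a bi-infinite sequence of long edges $e_i$. Join the consecutive points $y_{e_i}$ by geodesics. The two segments meeting at $y_{e_i}$ follow opposite halves of $\sigma_{e_i}$ to within $s_3$ of its ends, so their Gromov product is bounded independently of $L$. For large $L$ the usual local-to-global estimate for broken geodesics gives $\ell(b)\geq L/2>\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{confine}]
In this proof `bounded' means bounded in terms of $g$ and $\lambda$. Take the Cayley tree of a basis containing $w$, and place its base vertex on $\Ax w$. This is a $K_0$-frame.

Suppose inductively that we have a $K$-frame, with $K\geq K_0$ bounded, in which each $u(C_v)$ has bounded diameter. Replace it by a tight one with the same non-trivial stabilisers. Starting with $s=1$, repeatedly replace $s$ by the constant $L$ of Lemma~\ref{fold}. After at most $3g$ replacements no edge has length in $(s,L)$. A non-separable element fixes no vertex of $T$. By the lemma there is therefore a cluster whose stabiliser $B$ fixes no vertex.

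Let $Z$ be the union of the sets $C_v$ and segments $\sigma_e$ of this cluster. Then $u(Z)$ has bounded diameter. Lift a maximal subtree of the quotient of the cluster by $B$. The bases of its vertex stabilisers, together with one element for each remaining edge, form a basis of $B$. Let $x$ be a point in one of the sets $C_v$ of the lifted subtree. For each basis element $b_i$, the points $x$ and $b_ix$ are joined by a bounded number of geodesic segments lying within $c$ of $Z$. Hence $B$ is based in an interval $J\supset u(Z)$ of bounded length.

Suppose first that the cluster is all of $T$, so that $B=F$. If $w$ fixes a vertex, then $\Ax w\subset Z$. Otherwise choose $\langle w\rangle$-equivariantly, for each vertex $v_i$ on its axis in $T$, a point $x_i\in C_{v_i}$ within $K$ of $\Ax w$. Every point of $\Ax w$ lies between the projections of some $x_i$ and $x_{i+1}$. It is therefore within $K$ of $[x_i,x_{i+1}]$, and so within $K+2c$ of $Z$. Enlarging $J$ completes the proof in this case.

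Otherwise $B$ is a proper free factor. Collapse the cluster and its translates to vertices. By Proposition~\ref{hull}, $u(C(B))$ has bounded diameter. Each old set $C_v$ in the cluster lies within a bounded distance of $C(B)$. This is clear if the cluster has a vertex with non-trivial stabiliser. If it has none, each of its points is moved a bounded distance by a non-trivial element of $B$, and Lemma~\ref{oneaxis} applies. So the new frame is a $K'$-frame with $K'$ bounded, and we may repeat the argument.

Each collapse increases the sum of $2\,\mathrm{rank}(F_v)-1$ over the orbits of vertices with non-trivial stabiliser. This sum is less than $2g$, so there are fewer than $2g$ collapses.
\end{proof}

\section{Short curves and product regions}\label{dichotomy}

We return to the hyperbolic manifold $M=H^-\cup_\Sigma H^+$. Let $\mu$ be a Margulis constant for $\HH^3$.

\begin{definition}\label{product}
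An \emph{$(n,R,\lambda,\eta)$-product} is an embedded $P=\Sigma\times[1,n]\subset M$ whose levels $E_j=\Sigma\times\{j\}$, $j=1,\ldots,n$, are isotopic to the Heegaard surface and satisfy:
\begin{enumerate}
\item the $E_j$ are pairwise at distance at least $R$;
\item every loop of length at most $\eta$ based on an $E_j$ is contractible in $M$;
\item for $1<j<n$ there is a loop $\alpha_j$ of length at most $\lambda$, based on $E_j$, which lies in $P$ and is homotopic in $P$ to a curve at distance at least $2$ from $\D$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{alternative}
Given $0<\e<\mu/10$ there are $\lambda,\eta>0$ such that, for all $n$ and $R$, every genus $g$ splitting of sufficiently large distance satisfies one of the following:
\begin{itemize}
\item[(a)] some curve at distance at least $3$ from $\D$ is isotopic in $M$ to a simple closed geodesic of length at most $\e$;
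\item[(b)] $M$ contains an $(n,R,\lambda,\eta)$-product.
\end{itemize}
\end{proposition}

We need two preliminary lemmas, both of them known.

\begin{lemma}\label{sweep}
There is a smooth isotopy $S_t$, $0<t<1$, of the Heegaard surface through surfaces of area at most $4\pi g+1$. As $t\to0$ (respectively $t\to1$), the length on $S_t$ of some curve of $\D^-$ (respectively $\D^+$) tends to zero.
\end{lemma}
\begin{proof}
Apply the Simon--Smith min-max construction to the foliation of $M$ by copies of $\Sigma$ between two spines. By~\cite{Ket}, the width is the total area of closed minimal surfaces $S^i$ with multiplicities $n_i$, where
$$\sum_{S^i\ \mathrm{orientable}}n_i\,\mathrm{genus}(S^i)+\tfrac12\sum_{S^i\ \mathrm{non\mbox{-}orientable}}n_i(\mathrm{genus}(S^i)-1)\leq g.$$
Each $S^i$ has area at most $-2\pi\chi(S^i)$, so the width is at most $4\pi g$.
\end{proof}

\begin{lemma}\label{halving}
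If a Riemannian metric on $\Sigma$ has systole at least $\e$, then the curves of length at most $W$ form a set whose diameter is bounded in terms of $W/\e$.
\end{lemma}
\begin{proof}
Let $\alpha,\beta$ be shortest representatives of two such curves. They intersect minimally. If they meet at least $4W/\e$ times, then two consecutive intersections along $\beta$ bound an arc of length at most $\e/4$. Together with the shorter arc of $\alpha$ joining its ends, this forms a curve $\alpha'$ within distance $2$ of $\alpha$, of length at most $|\alpha|/2+\e/4$. By the systole bound, we can replace $\alpha$ by $\alpha'$ at most $\log_2(2W/\e)$ times. The last curve has bounded intersection number with $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alternative}]
Suppose that (a) fails, and let $D$ be the distance of the splitting. In Steps 1 and 2 all bounds depend only on $g$ and $\e$.

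\emph{Step 1: an interval of thick surfaces.} A curve $\gamma$ of length at most $\e$ on some $S_t$ lies in a ball, or in a Margulis tube whose core has length at most $\e$. If $\gamma$ had distance at least $3$ from $\D$, Proposition~\ref{far}(2) would exclude the ball and show that $\gamma$ is isotopic to the core. So every such $\gamma$ is within distance $2$ of $\D$.

Let $I^\pm\subset(0,1)$ be the closed set of $t$ for which $S_t$ has a curve of length at most $\e$ within distance $2$ of $\D^\pm$. These sets are disjoint if $D\geq7$. For otherwise two curves of length at most $\e$ would fill some $S_t$, and $\pi_1M$ would be generated by loops of length at most $4\e<\mu$. Hence there is an interval $[t^-,t^+]$ with $t^\pm\in I^\pm$ on which the systole of $S_t$ is at least $\e$.

\emph{Step 2: harmonic maps.} For $t\in[t^-,t^+]$ let $X_t$ be the hyperbolic surface conformal to $S_t$. The bounds on area and systole give a lower bound for extremal lengths, so $X_t$ lies in a fixed compact part of moduli space. Let $f_t\co X_t\to M$ be the harmonic map homotopic to the inclusion. It is unique, depends continuously on $t$, and has energy at most the area of $S_t$. By the Bochner estimate these maps are uniformly Lipschitz, so their images have diameter at most some $d_0$. Each point of an image is the base of loops of bounded length which generate $\pi_1M$. The Margulis lemma then gives $\eta>0$ such that loops of length at most $\eta$ based within distance $1$ of an image are contractible.

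Let $\gamma_t$ be a shortest curve on $X_t$. It has bounded extremal length, hence a representative of bounded length on $S_t$, and it moves by bounded jumps as $t$ varies. By Lemma~\ref{halving}, $\gamma_{t^\pm}$ is a bounded distance from $\D^\pm$. So there is $t_0$ such that $\gamma_{t_0}$ has distance at least $D/2-O(1)$ from $\D$.

Put $S=S_{t_0}$. Choose a filling pair of curves of bounded length on $X_{t_0}$, and let $G\subset S$ be the union of their shortest representatives on $S$. The graph $G$ has bounded length and boundedly many edges, and it is isotopic to the union of the two hyperbolic geodesics. The inclusion of $G$ is homotopic to the map of $G$ thus given by $f_{t_0}$, by a homotopy with tracks of bounded length. This is because, in a torsion-free Kleinian group, the points moved a bounded distance by each of two non-commuting elements form a set of bounded diameter.

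\emph{Step 3: a surface of bounded complexity.} Fix a large $R'$, to be chosen in terms of $n$ and $R$ in Step 5. From now on bounds may depend on $R'$, but not on $D$.

The injectivity radius is bounded below within any given distance of $G$. So $M$ has a triangulation with the following properties. A subcomplex $V$, which is a submanifold, contains the $(R'+2)$-neighbourhood of $G$. It has boundedly many simplices, which are uniformly bi-Lipschitz to standard ones and have diameter at most $1$. By averaging over small perturbations of the triangulation, the area bound lets us arrange also that $S$ is transverse to it, meets the edges of $V$ in boundedly many points, and meets the faces of $V$ in bounded total length.

Every component of the intersection of $S$ with a tetrahedron lies in a disc of $S$. If the tetrahedron is not in $V$, this is because the component misses $G$. If it is in $V$, the boundary circles of the component have bounded length and lie in a ball. For large $D$ they are inessential on $S$, by Lemma~\ref{halving} and Proposition~\ref{far}(2). The component cannot carry $\pi_1S$, so again it lies in a disc.

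It follows that one component $\Gamma$ of the intersection of $S$ with the $2$-skeleton cuts $S$ into discs. The boundary of each of these discs lies on the boundary of a tetrahedron. Replace the discs by disjoint discs in the corresponding tetrahedra, and call the resulting surface $E$. The graph $\Gamma$ is connected and lies in no ball, so its exterior is irreducible. Hence $E$ is isotopic to $S$ relative to $\Gamma$.

Let $V^+$ be the union of $V$ and a regular neighbourhood of $E$. The configuration consisting of $V^+$, $E$, the triangulation of $V$ and the graph $\Gamma\cap V$ belongs, up to homeomorphism, to a finite list independent of the splitting. Indeed $E\cap V$ is made of boundedly many discs with boundedly many sides, and the rest of $E$ has bounded topological type.

Each arc in which $G$ crosses a disc of $S\setminus\Gamma$ can be pushed to the boundary of that disc. The old and new arcs form a loop which lifts to a loop in $\HH^3$ of diameter at most $|G|+1$. If $R'$ is large, this loop is contractible in $V$. We draw two conclusions. First, $\Gamma\cap V$ carries $\pi_1E$, so it contains a curve. By Lemma~\ref{halving} this curve is a bounded distance from $\gamma_{t_0}$. Second, by Step 2, the inclusion of $E$ and the map $f_{t_0}$ induce conjugate homomorphisms into $\pi_1V^+$.

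For large $D$ the surface $E$ is incompressible in $V^+$. For if it compressed, then by finiteness of the list it would compress along a curve a bounded distance from $\gamma_{t_0}$, and this curve would belong to $\D$.

We can therefore cut $V^+$ along spheres disjoint from $E$ so that the piece containing $E$ becomes irreducible when capped off. Each of these spheres bounds a ball in $M$, on the side away from $E$ since $E$ carries $\pi_1M$. Adding the balls gives an irreducible submanifold $U\supset V^+$, again from a finite list, in which $E$ is incompressible. As $U$ is aspherical, $f_{t_0}$ is homotopic in $U$ to the inclusion of $E$.

\emph{Step 4: the harmonic surfaces travel.} Let $U^\pm$ be the two sides of $E$ in $U$. By the characteristic pair theorem~\cite{JS}, there are essential subsurfaces $\Phi^\pm\subset E$ into which the boundary of every essential singular annulus in $(U^\pm,E)$ can be homotoped. Neither is all of $E$. Otherwise $U^\pm$ would be a twisted $I$-bundle with boundary $E$, whereas $E$ bounds handlebodies in $M$.

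Suppose that two distinct curves on $E$ are homotopic in $U$. Cutting the homotopy along $E$ shows that each is homotopic to a boundary component of an essential annulus. Each is therefore within distance $1$ of a component of $\dd\Phi^-\cup\dd\Phi^+$. Thus the curves representing a given conjugacy class of $\pi_1U$ form a set of finite diameter. By finiteness of the list we obtain:
\begin{itemize}
\item[($*$)] every curve on $E$ which is homotopic in $U$ to a loop of bounded length in $V$ is a bounded distance from $\gamma_{t_0}$.
\end{itemize}

Let $t$ increase from $t_0$. As long as the images of the $f_t$ stay in the $R'$-neighbourhood of $G$, these maps are homotopic in $U$ to the inclusion of $E$, and ($*$) applies to $\gamma_t$. But $\gamma_{t^+}$ is a bounded distance from $\D^+$. So for large $D$ the images leave this neighbourhood before time $t^+$.

\emph{Step 5: the product.} The images have diameter at most $d_0$. If $R'$ is large enough in terms of $n$ and $R$, we can therefore choose $n$ of them, before the first exit, which are pairwise at distance at least $R+2$.

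A $\pi_1$-injective map of a closed orientable surface into an irreducible orientable $3$-manifold, if homotopic to an embedding, is homotopic to an embedding in any neighbourhood of its image; see~\cite{FHS,CM}. This gives embedded surfaces $E_1,\ldots,E_n$ within distance $1$ of the chosen images, all homotopic to $E$ in $U$. By~\cite{Wal} they are isotopic to $E$ and pairwise parallel. After renumbering they are the levels of a product $P\subset U$ which satisfies (1) and (2) of Definition~\ref{product}.

We may assume that $R>d_0+1$. For $1<j<n$, the map $f_t$ corresponding to $E_j$ then has image in $P$. Being $\pi_1$-injective, it is a homotopy equivalence to $P$. So $f_t(\gamma_t)$ is homotopic in $P$ to a curve, and by ($*$) this curve is at distance at least $2$ from $\D$ when $D$ is large. Join $f_t(\gamma_t)$ to $E_j$ by a path of length at most $d_0+1$. This gives a loop $\alpha_j$ whose length is bounded by a constant $\lambda$ depending only on $g$ and $\e$.
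\end{proof}

\section{Large distance implies primitive stability}\label{proof}

In each case of Proposition~\ref{alternative} we construct a negatively curved manifold $N$ with fundamental group $F$, part of which is locally isometric to $M$. We then use Proposition~\ref{confine} to keep the primitive geodesics in that part.

\subsection{The case of a short curve}

We need the following result of Minsky and Moriah.

\begin{theorem}[{\cite[Proposition 3.5 and Lemma 3.6]{MM}}]\label{mm}
Let $\gamma$ be a curve such that $M\setminus\gamma$ is hyperbolic and $\Sigma\setminus\gamma$ is incompressible in it. Suppose that the Whitehead graph of $\gamma$ in some basis of $\pi_1H^-$ is connected and has no cut point, and that $(H^+,\gamma)$ is not an $I$-bundle. Then the representation of $\pi_1H^-$ given by $M\setminus\gamma$ is primitive stable, and its only parabolics are the conjugates of powers of $\gamma$.
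\end{theorem}

The hypotheses hold when $\gamma$ has distance at least $3$ from $\D$. Incompressibility is immediate and hyperbolicity is Proposition~\ref{far}(2). Since $\gamma$ is not separable, its Whitehead graph in a basis which minimises its length is as required~\cite{Sta}. Finally an $I$-bundle contains an essential disc meeting $\gamma$ twice, whose boundary is within distance $2$ of $\gamma$.

\begin{proposition}\label{shortcase}
There is $\e=\e(g)\in(0,\mu/10)$ such that, if Proposition~\ref{alternative}(a) holds, then $\rho^\pm$ are primitive stable.
\end{proposition}
\begin{proof}
By symmetry it is enough to treat $\rho^-$. Isotope $\Sigma$ so that the curve $\gamma$ is the geodesic. The radius $r_1$ of its Margulis tube tends to infinity as $\e\to0$, and in the tube the metric is
$$dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2.$$
Fix a large universal $r_0$. Interpolate both $\sinh r$ and $\cosh r$ to $e^r/2$ as $r$ decreases from $r_0$ to $r_0-1$, and continue with $e^r/2$ as $r\to-\infty$. This gives a complete metric on $M\setminus\gamma$ with a hyperbolic cusp and with curvature in $[-2,-1/2]$. It agrees with the metric of $M$ outside $\{r<r_0\}$, and it is bi-Lipschitz equivalent to the complete hyperbolic metric.

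Since $\Sigma\setminus\gamma$ is incompressible on both sides, $F=\pi_1H^-$ injects into $\pi_1(M\setminus\gamma)$. Let $N$ be the corresponding cover, with universal cover $X$. The element $\gamma$ is not separable and has $\ell(\gamma)=0$. Its powers are not separable either, so by Theorem~\ref{mm} all non-trivial separable elements are loxodromic.

Let $C_2=C_2(g,1)$. If $\e$ is small, there is a smooth function $u\geq0$ on $M\setminus\gamma$ which satisfies (H1), vanishes outside $\{r<r_1-2c\}$, is a strictly decreasing function of $r$ inside this set, and exceeds $C_2$ on $\{r\leq r_0\}$. Lift it to $N$, and let $B$ be a non-trivial proper free factor. A non-trivial element which moves a point of $\{u>0\}$ by at most $2c$ is parabolic, so (H2) holds for $B$. The positive levels of $u$ lift to unions of planes in $N_B$, so (H3) holds.

Let $w$ be primitive and take $J$ from Proposition~\ref{confine}. If $J\subset(0,\infty)$, then $F$ would be generated by loops in the cusp and so would be abelian. Hence $u\leq C_2$ on $\Ax w$, and $\Ax w$ avoids the region where the metric was changed.

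The inclusion $M\setminus\gamma\to M$ lifts to a $\rho^-$-equivariant map $X\to\HH^3$. By what we have just proved, it takes each primitive axis isometrically onto a geodesic. By Theorem~\ref{mm} the primitive broken geodesics in $X$ are uniform quasigeodesics, so their vertices lie within a uniform distance $K$ of their axes. By equivariance, the $K$-balls about these vertices have images of uniformly bounded diameter. Thus the distance between any two vertices of a primitive broken geodesic changes by a bounded amount on passing to $\HH^3$. So $\rho^-$ is primitive stable.
\end{proof}

\subsection{The case of a product region}

Here we make $\Sigma$ incompressible by branching along closed geodesics, following Canary~\cite{Can}.

\begin{proposition}\label{productcase}
Given $\lambda,\eta>0$ there are $n'$ and $R$ such that, if $M$ contains an $(n',R,\lambda,\eta)$-product, then $\rho^\pm$ are primitive stable.
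\end{proposition}
\begin{proof}
We may assume that $\lambda\geq2c$. Let $C_2=C_2(g,\lambda)$, choose an integer $n>C_1+C_2+10$, and put $n'=n+7$. Renumber the levels $E_{-3},\ldots,E_{n+3}$. By symmetry it is enough to treat the handlebody $H$ below $E_0$.

For a loxodromic $b$, let $Y_\eta(b)$ be the set of points which it moves by at most $\max\{\ell(b),\eta\}$. In curvature at most $-1/4$ there is $d_1=d_1(\lambda,\eta)$ such that every point moved by at most $\lambda$ is within $d_1$ of $Y_\eta(b)$. If $\ell(b)\geq\eta$, then $Y_\eta(b)$ is the axis. Otherwise it is a connected set which, by Definition~\ref{product}(2), lies over none of the levels. We take $R$ large compared with $d_1$, $\lambda$ and $200gc$.

\emph{The orbifold.} Let $\delta^-$ and $\delta^+$ be the closed geodesics homotopic to $\alpha_{-2}$ and $\alpha_{n+2}$. By the preceding paragraph, the straight-line homotopy from $\alpha_{-2}$ to $\delta^-$ stays between $E_{-3}$ and $E_{-1}$. Similarly the homotopy to $\delta^+$ stays between $E_{n+1}$ and $E_{n+3}$. By Proposition~\ref{far}(1), each $\delta^\pm$ is non-separable in the handlebody bounded by $E_0$ which contains it. It therefore meets every essential disc of that handlebody at least twice.

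Perturb the metric near $\delta^\pm$ so that they become simple geodesics with hyperbolic neighbourhoods. To do this, move each strand through a multiple point by a diffeomorphism which is close to the identity and is an isometry near that point, and use the pushed-forward metric near the moved strand.

Let $\mathcal O$ be the orbifold with underlying space $M$ and singular locus $\delta^-\cup\delta^+$ of order two. In a local double cover about the singular locus the metric is $dr^2+\varphi(r)^2d\theta^2+\cosh^2r\,dz^2$ with $\varphi=2\sinh r$. Smooth this as in~\cite{GT}. Explicitly, starting from a small radius continue $\varphi$ inwards as a solution of $\varphi''=\varphi/2$ until it meets $\sinh r$, follow $\sinh r$ from there, and round off the joins. We may arrange that $\varphi''\geq\varphi/4$ and that $\varphi/\sinh r$ is non-decreasing, so that the curvature is at most $-1/4$. Thus $\mathcal O$ is the quotient of a simply connected manifold $X'$ of pinched negative curvature~\cite[III.$\mathcal G$]{BH}.

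The surface $E_0$ has no compressing disc meeting the singular locus at most once. By the loop theorem for good orbifolds~\cite{BMP}, it is $\pi_1$-injective in $\mathcal O$. Put $N'=X'/\pi_1E_0$. The region between $E_{-1}$ and $E_{n+1}$ lifts isometrically to $N'$. The lift of $E_0$ cuts $N'$ into two parts, each with fundamental group $\pi_1\Sigma$. Let $N^+$ be the part containing $E_n$, and put
$$N=H\cup_{E_0}N^+,$$
where $H$ has its original hyperbolic metric. Then $\pi_1N=\pi_1H=F$. Both $N$ and $N'$ are complete, with curvature bounded below and at most $-1/4$. Their injectivity radii are bounded below, so they have no parabolics.

\emph{The height function.} Choose a smooth $u$ on the region between $E_0$ and $E_n$ which equals $j$ near $E_j$ and takes values in $[j,j+1]$ between $E_j$ and $E_{j+1}$. Since $R$ is large, we may arrange that (H1) holds and that $|\nabla u|\leq1/(d_1+\lambda)$. Extend $u$ by the constants $0$ and $n$, both to $N$ and to $N'$.

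If $\ell(b)\leq2c$, then $u(Y_\eta(b))$ has diameter at most $1$, and so $u(Y(b))$ has diameter at most $3$. Each $E_j$ carries the fundamental groups of $N$ and $N'$, so its preimage in any infinite cover is connected and non-compact. Hence, in either manifold, $u$ is a height function for every non-trivial free subgroup of infinite index and rank at most $g$.

\emph{Locating the primitive axes.} The loop $\alpha_1$ is non-separable in $F$ and has length at most $\lambda$. Its closed geodesic in $N$ lies in $\{u\leq4\}$. Let $w$ be primitive, and let $J$ be given by Proposition~\ref{confine}. We claim that $\min J\leq C_1+5$.

Suppose not. Then a basis of $F$ is represented by geodesic loops with a common base point in $u^{-1}(J)\subset N^+$. Regarded as loops in $N'$, they generate a subgroup $B\subset\pi_1N'=\pi_1N^+$. The map $\pi_1N^+\to F$ takes these $g$ generators to a basis, so it restricts to an isomorphism $B\to F$. In particular $B$ is free, so it has infinite index in the surface group $\pi_1N'$. It is also based in $J$. By Proposition~\ref{hull} applied in $N'$, the closed geodesics of all elements of $B$ lie in $\{u>5\}\subset N^+$. These are geodesics of $N$ as well, and they represent every non-trivial conjugacy class of $F$. This contradicts the position of the geodesic of $\alpha_1$, and proves the claim.

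Thus $u<n$ on $\Ax w$. So the closed geodesic of $w$ in $N$ lies in the compact handlebody $H_n\subset M$ below $E_n$. The universal cover $\widetilde H_n$, with its path metric, is quasi-isometric to the Cayley tree of $F$, and $\Ax w$ is a geodesic in it. The orbit points along the Cayley axis of $w$ therefore lie within a uniform distance of $\Ax w$. The developing map $\widetilde H_n\to\HH^3$ is $1$-Lipschitz and takes $\Ax w$ isometrically onto a geodesic. Hence it changes the distance between any two of these orbit points by a bounded amount. So the primitive broken geodesics in $\HH^3$ are uniform quasigeodesics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\e$ from Proposition~\ref{shortcase}, then $\lambda$ and $\eta$ from Proposition~\ref{alternative}, and then $n'$ and $R$ from Proposition~\ref{productcase}. All of these depend only on $g$. By Proposition~\ref{alternative} there is $D_g$ such that every splitting of distance at least $D_g$ satisfies the hypothesis of Proposition~\ref{shortcase} or that of Proposition~\ref{productcase}. In either case $\rho^-$ and $\rho^+$ are primitive stable.
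\end{proof}

\end{document}
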